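\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}

\begin{document}

\title[Wandering intervals without self-similarity]{Wandering intervals in affine extensions of interval exchange maps without self-similarity: the Arnoux-Rauzy family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for the existence of wandering intervals in the affine extensions of an arbitrary minimal interval exchange map. It applies to any linear family of logarithmic slope vectors, outside a set of Hausdorff codimension at least one. It contains the theorem of Cobo, Guti\'errez-Romo and Maass on self-similar maps with the unique representation property, and it covers all minimal maps that are not uniquely ergodic. We also prove that every minimal map with vanishing Sah-Arnoux-Fathi invariant and weakly Diophantine translations has affine extensions with wandering intervals. This requires neither self-similarity nor unique representation. It applies to the Arnoux-Yoccoz maps of every genus, and to all Arnoux-Rauzy maps outside a subset of the Rauzy gasket of dimension at most one.
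\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Denjoy \cite{Den}, a $\mathcal{C}^2$ circle diffeomorphism without periodic points has no wandering interval, that is, no nontrivial interval with pairwise disjoint iterates. In higher genus, where rotations are replaced by interval exchange maps, this fails even for piecewise affine maps. One would like to know over which maps, and for which slopes, it fails.
\smallbreak

Let $\A$ be an alphabet with $d$ letters. An \emph{interval exchange map} (i.e.m.)\ is a bijection $T$ of $[0,1)$ which acts as a translation $t\mapsto t+\delta_a$ on each element of a partition $(I_a;a\in\A)$ into left-closed, right-open intervals. We put $\lambda_a=|I_a|$. An \emph{affine i.e.m.}\ is defined in the same way, with increasing affine branches. It is an \emph{affine extension} of $T$ if it is semi-conjugate with $T$ branch by branch (see Section~\ref{sec:prelim}). We call $\gamma\in\R^\A$ \emph{admissible} if $\exp(-\gamma)$ is the slope vector of an affine extension of $T$. Every vector orthogonal to $\lambda$ is admissible.
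\smallbreak

The first example with a wandering interval is due to Levitt \cite{Lev} and is not uniquely ergodic. Camelier and Guti\'errez \cite{CG} found one over a self-similar i.e.m., and Cobo \cite{Cob} studied it further. For self-similar maps the question is governed by the matrix $M$ of the associated substitution. Bressaud, Hubert and Maass \cite{BHM} obtained wandering intervals from real expanding Galois conjugates of the Perron-Frobenius eigenvalue, while eigenvectors for eigenvalues of modulus at most one give none \cite{CG,BBH}.

Cobo, Guti\'errez-Romo and Maass \cite[Theorem A]{CGM} treated an eigenvector $\Gamma$ whose eigenvalue $\beta$ satisfies $|\beta|>1$, with $\beta/|\beta|$ not a root of unity. They assumed that certain fractals have the \emph{unique representation property} (u.r.p.), and obtained wandering intervals for almost every $\gamma$ in the plane $\{\Re(z\Gamma);z\in\C\}$. They checked the u.r.p.\ for the cubic Arnoux-Yoccoz map, and showed in \cite{CGM2} that for almost every such $\gamma$ no affine extension is conjugate with $T$.

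For almost every i.e.m.\ of genus at least two, Marmi, Moussa and Yoccoz \cite{MMY} obtained wandering intervals from the second Lyapunov exponent, and Trujillo and Ulcigrai \cite{TU} excluded them for central-stable vectors.
\smallbreak

These existence theorems need a renormalization orbit that is either periodic or typical. In this article we use no renormalization, and start from an arbitrary minimal i.e.m. We say that $\gamma$ is \emph{totally wandering} if it is admissible and \emph{every} affine extension with slope vector $\exp(-\gamma)$ has finitely many orbits of wandering intervals whose union has full Lebesgue measure.

Let $\Omega$ be the symbolic coding of $T$. For $\omega\in\Omega$, let $v_n(\omega)\in\Z^\A$ count the letters read between times $0$ and $n$, with a minus sign if $n<0$. Put $\gamma_n(\omega)=\langle\gamma,v_n(\omega)\rangle$. For a subspace $W\subseteq\R^\A$, let $\|v\|_W$ be the Euclidean norm of the orthogonal projection of $v$ onto $W$.

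\begin{defn}\label{def:escape}
A sequence $\omega\in\Omega$ is \emph{almost minimal} for $\gamma$ if, for some $C$, one has $\gamma_n(\omega)\geq-C\log(2+|n|)$ for all $n\in\Z$. A vector $\gamma\in W$ has the \emph{escape property} in $W$ if every almost minimal sequence $\omega$ for $\gamma$ satisfies
$$\lim_{|n|\to\infty}\frac{\|v_n(\omega)\|_W}{(\log|n|)^s}=\infty\quad\text{for every }s>0.$$
\end{defn}

\begin{mainthm}\label{thm:A}
Let $T$ be a minimal i.e.m.\ and $W$ a nonzero subspace of $\R^\A$. Outside a subset of $W$ of Hausdorff dimension at most $\dim W-1$, every admissible $\gamma\in W$ with the escape property in $W$ is totally wandering.
\end{mainthm}

Some escape is necessary. Indeed, the itinerary $\omega$ of a wandering interval satisfies $\sum_n e^{-\gamma_n(\omega)}<\infty$, so it is almost minimal and $\sum_n\exp(-|\gamma|\,\|v_n(\omega)\|_W)<\infty$. The u.r.p.\ gives escape at a polynomial rate, much more than we need. Thus Theorem~\ref{thm:A} contains the theorem of \cite{CGM}. It also shows that the phenomenon found by Levitt occurs over every minimal map that is not uniquely ergodic.

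\begin{mainthm}\label{thm:B}
Let $T$ be a minimal i.e.m.
\begin{enumerate}[label=(\roman*)]
\item Assume that $\Omega$ is generated by a primitive substitution with matrix $M$, as when $T$ is self-similar. Let $\Gamma$ be an eigenvector with eigenvalue $\beta$, where $|\beta|>1$ and $\beta/|\beta|$ is not a root of unity, and assume the u.r.p.\ for $\beta$ and $\Gamma$. Put $E=\{\Re(z\Gamma);z\in\C\}$, and let $F$ be the sum of the real generalized eigenspaces for the eigenvalues of modulus less than $|\beta|$. If $W$ is a subspace with $E\subseteq W\subseteq E\oplus F$, then every $\gamma\in W$ outside a set of Hausdorff dimension at most $\dim W-1$ is totally wandering.
\item If $T$ is not uniquely ergodic, then the set of admissible vectors has nonempty interior in $\R^\A$. Outside a set of Hausdorff dimension at most $d-1$, all of them are totally wandering.
\end{enumerate}
\end{mainthm}

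The case $W=E$ of (i) recovers \cite[Theorem A]{CGM}. For the cubic Arnoux-Yoccoz map, (i) replaces the plane $E$ by the whole eight-dimensional space $\lambda^\perp$.
\smallbreak

Our last theorem has no hypothesis of escape or of unique representation. Let $\Lambda=\sum_a\Z\delta_a\subseteq\R$ be the group generated by the translations, let $r$ be its rank, and put
$$W_T=\{(\chi(\delta_a);a\in\A);\ \chi\in\mathrm{Hom}(\Lambda,\R)\}.$$
This is the smallest rational subspace containing $\delta$, and its dimension is $r$. The \emph{Sah-Arnoux-Fathi invariant} of $T$ is $\sum_a\lambda_a\otimes\delta_a\in\R\otimes_\Q\R$. It vanishes exactly when $W_T$ is orthogonal to $\lambda$. Fix a norm on $\Lambda\otimes\R\cong\R^r$. We say that $\Lambda$ is \emph{weakly Diophantine} if, for every $\epsilon>0$,
$$|u|\geq\exp(-\|u\|^\epsilon)\quad\text{for all but finitely many }u\in\Lambda.$$
This does not depend on the norm. By Liouville's inequality, it holds whenever the $\delta_a$ are algebraic.

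\begin{mainthm}\label{thm:C}
Let $T$ be a minimal i.e.m.\ with vanishing Sah-Arnoux-Fathi invariant, such that $\Lambda$ is weakly Diophantine. Then every $\gamma\in W_T$ outside a set of Hausdorff dimension at most $r-1$ is totally wandering. In particular, $T$ has affine extensions with wandering intervals.
\end{mainthm}

The theorem applies to the Arnoux-Yoccoz maps of every genus $g\geq3$. The cubic one corresponds to a single point of the Rauzy gasket, whose Hausdorff dimension is larger than $1.19$ \cite{GM}. Theorem~\ref{thm:C} applies to the whole gasket except for a subset of dimension at most one. We do not know whether the Diophantine condition can be dropped, nor whether $W_T$ can be replaced by $\lambda^\perp$.
\medbreak

Section~\ref{sec:strategy} describes the method and Section~\ref{sec:prelim} fixes the background. Section~\ref{sec:minimal} deals with almost minimal sequences. In Section~\ref{sec:polytopes} we build the polytopes that replace the fractals of \cite{CGM}. Section~\ref{sec:urp} relates the u.r.p.\ to the escape property. The theorems are proved in Section~\ref{sec:proofs}, and the examples are in Section~\ref{sec:examples}.

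\section{Strategy}\label{sec:strategy}

Following Camelier and Guti\'errez \cite{CG}, we describe affine extensions by measures. Let $S$ be the shift on $\Omega$. A Borel probability measure $\mu$ on $\Omega$ is \emph{$\gamma$-conformal} if
\begin{equation}\label{eq:conformal}
\mu(S^nB)=\int_Be^{-\gamma_n}\,d\mu
\end{equation}
for every Borel set $B$ and every $n\in\Z$. It is enough to check this for $n=1$. Conformal measures correspond to affine extensions, and their atoms give wandering intervals. By Lemmas~\ref{lem:measures} and \ref{lem:finite} below, an admissible $\gamma$ is totally wandering as soon as every $\gamma$-conformal measure $\mu$ satisfies
\begin{equation}\label{eq:goal}
\lim_{|n|\to\infty}\gamma_n(\omega)=+\infty\quad\text{for $\mu$-almost every }\omega.
\end{equation}

As in \cite{BHM,MMY,CGM}, we study the places where Birkhoff sums are smallest. As in \cite{CGM}, we discard the vectors $\gamma$ that come too close, at infinitely many scales, to a direction where this place jumps. The new point is that for \emph{any} minimal i.e.m.\ these jumps are rare. At time scale $2^j$ a bounded number of words suffices to cover all orbits, and along a line of vectors $\gamma$ their minima jump only polynomially many times in $j$. For most $\gamma$, the projection of the path $v_n(\omega)$ onto $W$ therefore lies in a cone with apex at its minimum. This gives Theorem~\ref{thm:A}.

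For Theorem~\ref{thm:C} we also use that the displacement of an orbit is both a real number and a point of the lattice $\Lambda$. The minima lie in few short subintervals of $[0,1]$, so few lattice vectors can join two of them. A typical $\gamma$ is large in absolute value on all these vectors. Hence an orbit cannot keep coming back close to its lowest level.

\section{Background and preliminaries}\label{sec:prelim}

From now on $T$ is a minimal i.e.m.

\subsection{Symbolic coding}

The subshift $\Omega\subseteq\A^\Z$ is the closure of the set of itineraries of points of $[0,1)$. We recall its classical description \cite{Kea}. The system $(\Omega,S)$ is minimal and has no periodic points. Each $\omega\in\Omega$ is the itinerary of a point $t$, or the limit of the itineraries of points increasing to $t$. This defines a continuous surjection $\pi\colon\Omega\to[0,1]$, $\pi(\omega)=t$, with $\pi(S\omega)=\pi(\omega)+\delta_{\omega_0}$. We order $\Omega$ by means of $\pi$, putting left limits first. The order induces the topology, cylinders are clopen intervals, and $S$ is increasing on each $[a]=\{\omega;\omega_0=a\}$.

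For an integer interval $K=[m,n]$, of \emph{length} $n-m$, we write $\omega[K]=\omega[m,n]=\omega_m\ldots\omega_{n-1}$ and $K^{+\ell}=[m-\ell,n+\ell]$. All words considered below occur in $\Omega$, and are indexed from $0$. For a word $w$, the vector $v(w)\in\Z^\A$ counts its letters, and $\gamma(w)=\langle\gamma,v(w)\rangle$. The interval of points whose itinerary begins with $w$ is denoted by $I_w$. Prefixes of $w$ include the empty word and $w$ itself. A prefix $p$ is \emph{minimal} for $\gamma$ if it minimizes $\gamma(p)$.

Let $\xi^a$ be the itinerary of the left endpoint of $I_a$.

\begin{lem}\label{lem:special}
Every word $w$ of length $n\geq1$ equals $\xi^a[-i,n-i]$ for some $a\in\A$ and $0\leq i<n$. In particular, there are at most $dn$ words of length $n$.
\end{lem}

\begin{proof}
We have $I_w=\bigcap_{0\leq i<n}(I_{w_i}-\delta(w[0,i]))$. So the left endpoint $t$ of $I_w$ belongs to $I_w$, and $T^i(t)$ is the left endpoint of $I_{w_i}$ for some $i<n$.
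\end{proof}

\subsection{Affine extensions}

An affine i.e.m.\ $f$ with intervals $(J_a;a\in\A)$ is an \emph{affine extension} of $T$ if there is a nondecreasing map $\phi\colon[0,1)\to\Omega$ with $\phi(J_a)\subseteq[a]$ and $\phi\circ f=S\circ\phi$. Then $h=\pi\circ\phi$ is nondecreasing with dense image, hence continuous, and $h\circ f=h+\delta_a$ on $J_a$. This is the usual relation $h\circ f=T\circ h$, where a one-sided limit of $T$ is allowed at an endpoint of $I_a$, as in \cite[Section 2]{CGM}. Conversely, a monotone semi-conjugacy with $h(J_a)\subseteq I_a$ gives such a map $\phi$, by taking the itinerary of $h(t)$.

\begin{lem}\label{lem:measures}
Let $f$ be an affine extension with slope vector $\exp(-\gamma)$. The image $\mu$ of Lebesgue measure under $\phi$ is $\gamma$-conformal, and for each atom $\omega$ of $\mu$ the set $\phi^{-1}(\omega)$ is a wandering interval. Every $\gamma$-conformal measure arises in this way.
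\end{lem}

\begin{proof}
The first two assertions follow from $\phi^{-1}(SB)=f(\phi^{-1}(B))$ and the absence of periodic points in $\Omega$.

Let $\mu$ be $\gamma$-conformal. Its support is invariant, so it is $\Omega$. Put $G(\omega)=\mu\{\omega';\omega'<\omega\}$ and $\phi(t)=\max\{\omega;G(\omega)\leq t\}$. For a clopen interval $U$ we have $\phi^{-1}(U)=[G(\min U),G(\min U)+\mu(U))$, so $\phi$ sends Lebesgue measure to $\mu$. Let $f$ be the increasing affine bijection from $J_a=\phi^{-1}([a])$ to $\phi^{-1}(S[a])$, for each $a$. By \eqref{eq:conformal}, it has slope $e^{-\gamma_a}$ and maps $\phi^{-1}(U)$ onto $\phi^{-1}(SU)$ for each clopen interval $U\subseteq[a]$. Thus $\phi\circ f=S\circ\phi$.
\end{proof}

\section{Almost minimal sequences associated with an i.e.m.}\label{sec:minimal}

The next lemma is known for maps without connections \cite[Section 2.1]{MMY}. We give a proof that only uses minimality.

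\begin{lem}\label{lem:admissible}
If $\sum_a\gamma_a\nu(I_a)=0$ for some $T$-invariant probability measure $\nu$, then $\gamma$ is admissible.
\end{lem}

\begin{proof}
The Birkhoff sums have mean zero. So for each $L$ there are words $w^-,w^+$ of length $L$ with $\gamma(w^-)\leq0\leq\gamma(w^+)$. By minimality there is a word $z=w^-ww^+$. Let $p$ be a minimal prefix of $z$. Along a subsequence of values of $L$, one of the following holds:
\begin{itemize}
\item $|p|$ and $|z|-|p|$ tend to infinity, and we put $p'=p$;
\item $|p|$ is bounded, and we put $p'=w^-$;
\item $|z|-|p|$ is bounded, and we put $p'=w^-w$.
\end{itemize}
In each case $\gamma(p')-\gamma(p)$ is bounded, while $|p'|$ and $|z|-|p'|$ tend to infinity. Placing the origin at the end of $p'$ and taking a limit, we get $\omega\in\Omega$ with $\inf_n\gamma_n(\omega)>-\infty$.

Put $Z_N=\sum_{|n|\leq N}e^{-\gamma_n(\omega)}$, and let $\mu_N$ give mass $e^{-\gamma_n(\omega)}/Z_N$ to $S^n\omega$ for $|n|\leq N$. This measure satisfies \eqref{eq:conformal} for $n=1$ up to an error $O((e^{-\gamma_N(\omega)}+e^{-\gamma_{-N}(\omega)})/Z_N)$. The error tends to zero whether or not $Z_N$ is bounded. Any weak limit of $(\mu_N)$ is therefore $\gamma$-conformal.
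\end{proof}

\begin{lem}\label{lem:almost}
If $\mu$ is $\gamma$-conformal, then $\mu$-almost every sequence is almost minimal for $\gamma$.
\end{lem}

\begin{proof}
Since $\int e^{-\gamma_n}d\mu=1$, we have $\mu\{\gamma_n<-2\log|n|\}\leq n^{-2}$ for $n\neq0$. The Borel-Cantelli lemma applies.
\end{proof}

Finiteness statements like the following one are also known; see \cite{MMY} and the introduction of \cite{CGM2}.

\begin{lem}\label{lem:finite}
The sequences $\omega\in\Omega$ with $\gamma_n(\omega)\to+\infty$ as $|n|\to\infty$ form at most $d$ orbits.
\end{lem}

\begin{proof}
Each such orbit contains a sequence with $\gamma_n\geq0$ for $n<0$ and $\gamma_n>0$ for $n>0$. Let $\omega^1,\dots,\omega^k$ be distinct sequences of this kind, and choose $L$ such that the words $\omega^i[-L,L]$ are distinct. For $L\leq t\leq N-L$, the longest minimal prefix of $\omega^i[-t,N-t]$ has length $t$. This word thus determines $t$, and then $i$. Lemma~\ref{lem:special} gives $k(N-2L)\leq dN$ for all $N$, so $k\leq d$.
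\end{proof}

\section{Polytopes associated with an i.e.m.}\label{sec:polytopes}

With a word $w$ we associate the convex hull of the vectors $v(p)$, where $p$ runs over its prefixes. We study this polytope through the concave function
$$H_w(\gamma)=\min\{\gamma(p);p\text{ is a prefix of }w\}.$$

\subsection{A hierarchy of words}

We need a substitute for the iterates of a substitution. Since we only take minima, the words may overlap. The construction resembles the data structures built from string attractors in \cite{KP}.

\begin{lem}\label{lem:windows}
There are sets of words $\WW_j$, $j\geq0$, with $\WW_0=\A$ and $|\WW_j|\leq7d$, such that:
\begin{enumerate}[label=(\roman*)]
\item for each $\omega\in\Omega$ and each integer interval $K$ of length $2^j$, there is an interval $K'$ with $K\subseteq K'\subseteq K^{+2^j}$ and $\omega[K']\in\WW_j$;
\item for each $w\in\WW_{j+1}$, the interval $[0,|w|]$ is the union of three intervals $K_1,K_2,K_3$ with $w[K_e]\in\WW_j$ for $e=1,2,3$.
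\end{enumerate}
\end{lem}

\begin{proof}
For $j=0$, (i) holds with $K'=K$. Suppose that $\WW_j$ satisfies (i), and put $\ell=2^j$. For $a\in\A$ and $-4\leq i\leq2$, cut $L_i=[i\ell,(i+3)\ell]$ into three intervals of length $\ell$, and apply (i) to $\xi^a$ and each of them. The union of the three resulting intervals is an interval $L_{a,i}$ with $L_i\subseteq L_{a,i}\subseteq L_i^{+\ell}$. Let $\WW_{j+1}$ consist of the words $\xi^a[L_{a,i}]$. It has at most $7d$ elements and satisfies (ii).

Now let $K=[m,m+2\ell]$. Assertion (i) for $\omega$ and $K$ only depends on the word $\omega[K^{+2\ell}]$, of length $6\ell$. By Lemma~\ref{lem:special} we may assume that $\omega=\xi^a$ and $K^{+2\ell}\subseteq[-6\ell,6\ell]$. Then $i=\lfloor m/\ell\rfloor$ lies between $-4$ and $2$, and $K\subseteq L_i\subseteq K^{+\ell}$. So we can take $K'=L_{a,i}$.
\end{proof}

Put $\kappa=\log_2(14d)$. The next proof is Gusfield's halving argument for parametric shortest paths \cite{Gus} (see also \cite{GR}), applied to a graph of bounded width.

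\begin{lem}\label{lem:pieces}
For $w\in\WW_j$, the restriction of $H_w$ to any affine line in $\R^\A$ has at most $42d\,(j+1)^\kappa$ affine pieces.
\end{lem}

\begin{proof}
Consider a graph with layers $\WW_j,\dots,\WW_0,\{*\}$ and edges labelled by vectors. From $z\in\WW_{i+1}$ there are three edges, leading to the words $z[K_e]$ of Lemma~\ref{lem:windows}(ii), with labels $v(z[0,\min K_e])$. From $a\in\WW_0$ there are two edges to $*$, with labels $0$ and $v(a)$. By induction, the sums of labels along the paths from $w$ to $*$ are exactly the vectors $v(p)$, for $p$ a prefix of $w$. So $H_w(\gamma)$ is the least cost of such a path, when an edge labelled $v$ costs $\langle\gamma,v\rangle$.

Let $\gamma$ run over a line. The least cost between two vertices joined by a path is a concave piecewise affine function. Let $N_e$ be the largest number of its pieces for vertices at most $2^e$ layers apart. Then $N_0\leq3$. Splitting paths at a middle layer, a least cost across at most $2^{e+1}$ layers is the minimum of at most $7d$ concave functions with at most $2N_e$ pieces each. It is thus the minimum of at most $14dN_e$ affine functions. Hence $N_e\leq3(14d)^e$, and we take $e=\lceil\log_2(j+1)\rceil$.
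\end{proof}

\subsection{Good vectors}

Fix a subspace $W\subseteq\R^\A$ of dimension $k\geq1$.

\begin{defn}
A vector $\gamma\in W$ is \emph{$\rho$-stable} for $w$ if one prefix of $w$ is minimal for all $\eta\in W$ with $|\eta-\gamma|\leq\rho$. Given $s>0$, it is \emph{$s$-good} if, for all large $j$, it is $j^{-s}$-stable for every $w\in\WW_j$.
\end{defn}

\begin{lem}\label{lem:good}
The set of vectors of $W$ that are not $s$-good has Hausdorff dimension at most $k-1+(\kappa+1)/s$.
\end{lem}

\begin{proof}
Let $j\geq1$, $w\in\WW_j$ and $0<\rho\leq1$. Denote by $Z(\rho)$ the set of vectors of $W$ that are not $\rho$-stable for $w$, and let $e_1,\dots,e_k$ be an orthonormal basis of $W$.

Suppose that $t\mapsto H_w(\gamma+te_i)$ is affine on $[-k\rho,k\rho]$ for every $i$, and let $p$ be minimal for $\gamma$. On this interval $(\gamma+te_i)(p)-H_w(\gamma+te_i)$ is affine, nonnegative and zero at $t=0$, so it vanishes. Thus $p$ is minimal for all the vectors $\gamma\pm k\rho e_i$. It is then minimal on their convex hull, and $\gamma\notin Z(\rho)$.

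Fix $R>0$. By Lemma~\ref{lem:pieces} and Fubini's theorem, the part of $Z(2\rho)$ in the ball $|\gamma|\leq R+1$ has volume $O(j^\kappa\rho)$. Balls of radius $\rho$ centred in $Z(\rho)$ are contained in $Z(2\rho)$. Taking a maximal $2\rho$-separated set, we cover $Z(\rho)\cap\{|\gamma|\leq R\}$ by $O(j^\kappa\rho^{1-k})$ balls of radius $2\rho$.

Do this with $\rho=j^{-s}$ for all $j$ and all $w\in\WW_j$. A vector of norm at most $R$ that is not $s$-good is covered for infinitely many $j$. The series $\sum_jj^{\kappa-s(t+1-k)}$ converges for $t>k-1+(\kappa+1)/s$, so for such $t$ these vectors have zero $t$-dimensional Hausdorff measure.
\end{proof}

\begin{lem}[Cone property]\label{lem:cone}
Let $\gamma\in W$ be $s$-good and let $j$ be large enough, depending only on $\gamma$ and $s$. Let $\omega\in\Omega$, let $K'$ be an interval with $w=\omega[K']\in\WW_j$, and let $m\in K'$ be the time at which the prefix of $w$ given by $j^{-s}$-stability ends. Then
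\begin{equation}\label{eq:cone}
\gamma_i(\omega)-\gamma_m(\omega)\geq j^{-s}\,\|v_i(\omega)-v_m(\omega)\|_W\quad\text{for all }i\in K'.
\end{equation}
\end{lem}

\begin{proof}
We have $\langle\eta,v_i(\omega)-v_m(\omega)\rangle\geq0$ for all $\eta\in W$ with $|\eta-\gamma|\leq j^{-s}$. Minimize over $\eta$.
\end{proof}

\section{Unique representation and the escape property}\label{sec:urp}

In this section we assume the hypotheses of Theorem~\ref{thm:B}(i). Let $\sigma$ be the substitution. The entry $M_{a,b}$ is the number of occurrences of $b$ in $\sigma(a)$, so $\Gamma(\sigma(w))=\beta\Gamma(w)$. Here $\Gamma(w)$ and $\Gamma_n(\omega)$ are defined by complex linearity. Let $\theta$ be the Perron-Frobenius eigenvalue and put $\varrho=\log|\beta|/\log\theta$.

We recall what we need from \cite[Sections 5 and 6]{CGM}. Let $\mathcal{S}_a$ be the compact set of sequences $x=(p_m,c_m,s_m)_{m\geq1}$, where $c_m\in\A$, $c_0=a$ and $\sigma(c_{m-1})=p_mc_ms_m$. Put $z(x)=\sum_{m\geq1}\beta^{-m}\Gamma(p_m)$. We say that $x$ \emph{represents an extreme point} if it minimizes $\Re(\tau z(\cdot))$ on $\mathcal{S}_a$ for some $\tau$ with $|\tau|=1$. Such an $x$ is never eventually periodic \cite[Lemma 5.8]{CGM}; the proof of this fact is purely symbolic. The u.r.p.\ states that, for such an $x$, no other $y\in\mathcal{S}_a$ satisfies $z(y)=z(x)$.

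Each $\omega\in\Omega$ can be cut, for every $\ell\geq0$, into \emph{blocks of level $\ell$} of the form $\sigma^\ell(a)$, in such a way that blocks of level $\ell+1$ are subdivided according to $\sigma$. Their lengths are comparable to $\theta^\ell$.

\begin{lem}\label{lem:urp}
Let $\omega\in\Omega$ and $|\tau|=1$. If $\Re(\tau\Gamma_n(\omega))\geq-o(|n|^\varrho)$ as $|n|\to\infty$, then $\liminf_{|n|\to\infty}|\Gamma_n(\omega)|/|n|^\varrho>0$.
\end{lem}

\begin{proof}
Let $\sigma^\ell(a_\ell)$ be the block of level $\ell$ containing the index $0$, and let $B_\ell$ be its set of indices. For $i\in B_\ell$, define $x^{\ell,i}\in\mathcal{S}_{a_\ell}$ as follows: its first $\ell$ terms describe the nested blocks containing $i$, and its later prefixes are empty. The part of the block before $i$ is $\sigma^{\ell-1}(p_1)\ldots p_\ell$, so
\begin{equation}\label{eq:address}
\Gamma_i(\omega)=\beta^\ell\bigl(z(x^{\ell,i})-z(x^{\ell,0})\bigr).
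\end{equation}

Any sequence of levels tending to infinity has a subsequence along which $a_\ell=a$ is constant, $\tau\beta^\ell/|\beta|^\ell\to\tau'$ and $x^{\ell,0}\to x$. We claim that $x$ represents an extreme point. Every $y\in\mathcal{S}_a$ is a limit of sequences $x^{\ell,i_\ell}$ with $i_\ell\in B_\ell$. Since $|i_\ell|^\varrho=O(|\beta|^\ell)$, the hypothesis and \eqref{eq:address} give $\Re(\tau'(z(y)-z(x)))\geq0$, as claimed.

Next, there is $\epsilon>0$ such that, for large $\ell$, $B_\ell$ contains all integers of absolute value at most $\epsilon\theta^\ell$. Otherwise, along some sequence of levels, $0$ is at distance $o(\theta^\ell)$ from the same end of $B_\ell$. A limit $x$ as above then has only empty prefixes or only empty suffixes. Each of its terms determines the next one, so it is eventually periodic, which is impossible.

Finally, suppose that $\Gamma_n(\omega)=o(|n|^\varrho)$ along a sequence with $|n|\to\infty$. Choose $\ell$ with $\epsilon\theta^{\ell-1}<|n|\leq\epsilon\theta^\ell$. Pass to a subsequence as above along which also $x^{\ell,n}\to y$. By \eqref{eq:address} we have $z(y)=z(x)$, so $y=x$ by the u.r.p. For each fixed $t$, the indices $0$ and $n$ then eventually lie in the same block of level $\ell-t$. If $t$ is large, this contradicts $|n|>\epsilon\theta^{\ell-1}$.
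\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:A}}

The theorem is a consequence of the following estimate, which plays the role of \cite[Theorem 7.1]{CGM}.

\begin{thm}\label{thm:estimate}
Let $T$ be a minimal i.e.m.\ and $W$ a nonzero subspace of $\R^\A$. For every $\gamma\in W$ outside a set of Hausdorff dimension at most $\dim W-1$, there is $s>0$ such that, for all large $|n|$ and all $\omega\in\Omega$,
\begin{equation}\label{eq:estimate}
\gamma_n(\omega)\geq\frac{\|v_n(\omega)\|_W}{\lceil\log_2|n|\rceil^{s}}+2\min_{|m|\leq4|n|}\gamma_m(\omega).
\end{equation}
For almost every $\gamma\in W$, any $s>\kappa+1$ can be used.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:good}, the vectors that are not $s$-good for any $s$ form a set of dimension at most $\dim W-1$, and almost every vector is $s$-good for all $s>\kappa+1$.

Let $\gamma$ be $s$-good and $j=\lceil\log_2|n|\rceil$. Apply Lemma~\ref{lem:windows}(i) to $[0,2^j]$ or $[-2^j,0]$, according to the sign of $n$. The resulting interval $K'$ contains $0$ and $n$ and lies in $[-4|n|,4|n|]$. Adding the inequalities \eqref{eq:cone} for $i=0$ and $i=n$ gives $\gamma_n(\omega)-2\gamma_m(\omega)\geq j^{-s}\|v_n(\omega)\|_W$.
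\end{proof}

Let $\gamma$ be an admissible vector that satisfies \eqref{eq:estimate} and has the escape property in $W$. Let $\mu$ be $\gamma$-conformal. By Lemma~\ref{lem:almost}, $\mu$-almost every $\omega$ is almost minimal. For such $\omega$ the last term of \eqref{eq:estimate} is $O(\log|n|)$, while the term before it eventually exceeds $(\log|n|)^2$. So \eqref{eq:goal} holds. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

(i) The vector $\lambda$ gives the frequencies of letters, so $M^t\lambda=\theta\lambda$. As $|\beta|<\theta$, the space $E\oplus F$ is orthogonal to $\lambda$. Its elements are admissible by Lemma~\ref{lem:admissible}. Since $W\cap F$ is a proper subspace of $W$, by Theorem~\ref{thm:A} it suffices to prove the escape property for $\gamma=\Re(z\Gamma)+\eta$, where $z\neq0$ and $\eta\in F$.

There is $b$ with $1<b<|\beta|$ such that $\eta(\sigma^\ell(a))=O(b^\ell)$. A word of length $n$ is a concatenation of blocks of levels at most $\log_\theta n+O(1)$, with a bounded number of blocks of each level. Hence $\eta_n(\omega)=o(|n|^\varrho)$. If $\omega$ is almost minimal for $\gamma$, Lemma~\ref{lem:urp} therefore applies with $\tau=z/|z|$. As $W$ contains the real and imaginary parts of $\Gamma$, we get $\|v_n(\omega)\|_W\geq c|n|^\varrho$ for some $c>0$ and all large $|n|$.
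\smallbreak

(ii) For $W=\R^\A$ we have $\|v_n(\omega)\|_W\geq|n|/\sqrt d$. So every vector has the escape property, and the second assertion follows from Theorem~\ref{thm:A}.

An invariant probability measure $\nu$ is determined by the vector $(\nu(I_a);a\in\A)$. Indeed, this vector determines $\nu([0,T(t)))-\nu([0,t))$ for every $t$, and hence $\nu([0,t))$ on the dense orbit of $0$. Two distinct invariant probability measures thus give linearly independent vectors. The set of $\gamma$ having positive product with the first and negative product with the second is open and nonempty. Its elements are admissible, by Lemma~\ref{lem:admissible} applied to a convex combination of the two measures. \qed

\subsection{Proof of Theorem~\ref{thm:C}}

Assume the hypotheses of the theorem and put $W=W_T$. Every $\gamma\in W$ is admissible by Lemma~\ref{lem:admissible}. We denote by $\chi$ the homomorphism corresponding to $\gamma$. On $\Lambda\otimes\R$ we use the norm $\|u\|=\max\{\chi(u);\gamma\in W,\ |\gamma|\leq1\}$. Put
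$$u_n(\omega)=\pi(S^n\omega)-\pi(\omega)=\langle\delta,v_n(\omega)\rangle\in\Lambda.$$
Then $\gamma_n(\omega)=\chi(u_n(\omega))$ and
$$\|u_n(\omega)-u_m(\omega)\|=\|v_n(\omega)-v_m(\omega)\|_W\leq|n-m|.$$
Since $T$ has no periodic points, $\delta(w)\neq0$ for every nonempty word $w$. So the map $n\mapsto u_n(\omega)$ is injective.

\subsubsection{A sharper form of almost minimality}

For an integer $C\geq1$ let
$$X_C=\{\omega\in\Omega;\ \gamma_n(\omega)\geq-C\log(2+\|u_n(\omega)\|)\text{ for all }n\in\Z\}.$$

\begin{lem}\label{lem:XC}
If $\gamma\in W$ and $\mu$ is $\gamma$-conformal, then $\mu(\bigcup_CX_C)=1$.
\end{lem}

\begin{proof}
For $u\in\Lambda$ let $Y_{u,n}=\{\omega;u_n(\omega)=u\}$ and $Y_u=\bigcup_nY_{u,n}$. By injectivity, the sets $S^nY_{u,n}=Y_{-u,-n}$, $n\in\Z$, are pairwise disjoint. By \eqref{eq:conformal} they have measures $e^{-\chi(u)}\mu(Y_{u,n})$, so $\mu(Y_u)\leq e^{\chi(u)}$. The sum of $\mu(Y_u)$ over the $u$ with $\chi(u)<-(r+1)\log(2+\|u\|)$ is therefore finite. Almost every $\omega$ lies in only finitely many of these sets, and hence in some $X_C$.
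\end{proof}

\subsubsection{Vectors joining two minima}

Fix integers $R,s\geq1$ and put $q=2+s(2sr+1)$. For $j\geq1$, let $\PP_j$ be the set of pairs $(w,p)$ such that:
\begin{itemize}
\item $w\in\WW_j$ and $|I_w|\leq2^{-j/2}$;
\item $p$ is a prefix of $w$ which is minimal on some ball of $W$ of radius $j^{-s}$ whose centre has norm at most $R$.
\end{itemize}
Put $I_{w,p}=\overline{I_w}+\delta(p)$. Let $U_j$ be the set of $u\in\Lambda$ with $j^q/2\leq\|u\|\leq2j^q$ that belong, as real numbers, to $I_{w',p'}-I_{w,p}$ for some $(w,p),(w',p')\in\PP_j$. We call $\gamma\in W$ \emph{resonant} if, for infinitely many $j$, some $u\in U_j$ satisfies $|\chi(u)|\leq j^2$.

\begin{lem}\label{lem:resonant}
The resonant vectors of norm at most $R$ form a set of Hausdorff dimension at most $r-1+1/s$.
\end{lem}

\begin{proof}
Distinct prefixes of $w$ define distinct linear forms on $W$, since these differ at $\delta\in W$. So the balls on which they are minimal have disjoint interiors. Comparing volumes gives $|\PP_j|\leq7d\,(R+1)^rj^{sr}$.

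Two distinct elements of $U_j$ in the same interval $I_{w',p'}-I_{w,p}$ differ by a nonzero $u\in\Lambda$ with $|u|\leq2^{1-j/2}$ and $\|u\|\leq4j^q$. For large $j$ this is excluded by the Diophantine condition with $\epsilon=1/(2q)$. Hence $|U_j|=O(j^{2sr})$.

For $u\in U_j$, the inequality $|\chi(u)|\leq j^2$ places $\gamma$ within distance $2j^{2-q}$ of a hyperplane of $W$. Its solutions of norm at most $R$ are covered by $O(j^{(q-2)(r-1)})$ balls of radius $j^{2-q}$. The series $\sum_jj^{2sr-(q-2)(t+1-r)}$ converges for $t>r-1+1/s$, and the lemma follows.
\end{proof}

\subsubsection{Finiteness of returns}

\begin{prop}\label{prop:returns}
Let $\gamma\in W$ be $s$-good and not resonant, with $|\gamma|\leq R$. For each $C$ there is $D$ such that $\|u_n(\omega)\|\leq D$ whenever $\omega$ and $S^n\omega$ both belong to $X_C$.
\end{prop}

\begin{proof}
We first claim that there is $C_1$ with the following property. For every large $j$ and every $\omega\in X_C$, there are $m\in\Z$ and $(w,p)\in\PP_j$ with
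\begin{equation}\label{eq:claim}
\pi(S^m\omega)\in I_{w,p},\qquad|\gamma_m(\omega)|\leq C_1j,\qquad\|u_m(\omega)\|\leq C_1j^{s+1}.
\end{equation}

Apply Lemma~\ref{lem:windows}(i) to $K=[-2^{j-1},2^{j-1}]$ and put $w=\omega[K']$. Let $p$ and $m$ be the prefix and the time of Lemma~\ref{lem:cone}. Then $\pi(S^m\omega)\in\overline{I_w}+\delta(p)$. Since $\|u_m(\omega)\|\leq|m|\leq2^{j+1}$ and $\omega\in X_C$, we have $-C_1j\leq\gamma_m(\omega)\leq0$, where $C_1$ depends only on $C$. By \eqref{eq:cone},
\begin{equation}\label{eq:low}
\|u_i(\omega)-u_m(\omega)\|\leq C_1j^{s+1}\quad\text{for all }i\in K\text{ with }\gamma_i(\omega)\leq0.
\end{equation}
Taking $i=0$ gives the last inequality in \eqref{eq:claim}.

It remains to check that $|I_w|\leq2^{-j/2}$. If not, the sets $T^i(I_w)$ with $0\leq i\leq2^{j/2}$ cannot be pairwise disjoint. So $I_w$ meets $T^{-\ell}(I_w)$ for some $1\leq\ell\leq2^{j/2}$, and $w$ has period $\ell$. It follows that $u_{e\ell}(\omega)=e\,u_\ell(\omega)$ for every integer $e$ with $e\ell\in K$. Take $e=\pm\lfloor2^{j-1}/\ell\rfloor$, with the sign chosen so that $\gamma_{e\ell}(\omega)\leq0$. Using \eqref{eq:low} for $i=0$ and $i=e\ell$, we obtain
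$$(2^{j/2-1}-1)\,\|u_\ell(\omega)\|\leq2C_1j^{s+1}.$$
This is false for large $j$, because $u_\ell(\omega)$ is a nonzero point of the lattice $\Lambda\subseteq\Lambda\otimes\R$. The claim is proved.
\smallbreak

Now let $\omega$ and $\omega'=S^n\omega$ belong to $X_C$, and suppose that $u=u_n(\omega)$ has large norm. Choose $j$ with $j^q\leq\|u\|<(j+1)^q$. Since $u_{-n}(\omega')=-u$, the definition of $X_C$ gives $|\chi(u)|\leq C\log(2+\|u\|)=O(\log j)$. Apply the claim to $\omega$ and $\omega'$, with primes denoting the data for $\omega'$, and put
$$\tilde u=\pi(S^{m'}\omega')-\pi(S^m\omega)=u+u_{m'}(\omega')-u_m(\omega).$$
Then $\tilde u\in\Lambda\cap(I_{w',p'}-I_{w,p})$, $\|\tilde u-u\|\leq2C_1j^{s+1}$ and $|\chi(\tilde u)|=O(j)$. As $q>s+1$, for large $j$ we get $\tilde u\in U_j$ and $|\chi(\tilde u)|\leq j^2$. Since $\gamma$ is not resonant, this bounds $j$ independently of $\omega$ and $n$.
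\end{proof}

We can now conclude. Let $\gamma$ be as in Proposition~\ref{prop:returns}, and let $\mu$ be $\gamma$-conformal. By the injectivity of $n\mapsto u_n(\omega)$, an orbit visits $X_C$ at most $N$ times, where $N$ is the number of $u\in\Lambda$ with $\|u\|\leq D$. Therefore
$$\int_{X_C}\sum_{n\in\Z}e^{-\gamma_n}\,d\mu=\sum_{n\in\Z}\mu(S^nX_C)\leq N.$$
Together with Lemma~\ref{lem:XC} this proves \eqref{eq:goal}, so $\gamma$ is totally wandering.

By Lemmas~\ref{lem:good} and \ref{lem:resonant}, the vectors of $W$ of norm at most $R$ that are not totally wandering form a set of dimension at most $r-1+(\kappa+1)/s$. Since $s$ and $R$ are arbitrary, Theorem~\ref{thm:C} follows. \qed

\section{The Arnoux-Yoccoz and Arnoux-Rauzy maps}\label{sec:examples}

\subsection{The family}

Cut $[0,1)$ into intervals of lengths $a_1,\dots,a_g$. Let $G_i$ exchange the two halves of the $i$-th interval, let $G$ exchange the two halves of $[0,1)$, and put
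$$T_{\mathbf a}=G\circ G_1\circ\dots\circ G_g.$$
For each $\Q$-linear map $\psi\colon\R\to\R$, the quantity $\int_0^1\psi(T(t)-t)\,dt$ is additive under composition of interval exchange maps. It therefore vanishes on products of involutions, so the Sah-Arnoux-Fathi invariant of $T_{\mathbf a}$ is zero. The translations of $T_{\mathbf a}$ lie in $\frac12\sum_i\Z a_i$.

The Arnoux-Yoccoz map of genus $g\geq3$ is given by $a_i=\alpha^i$, where $\alpha>0$ and $\alpha+\dots+\alpha^g=1$. It comes from a pseudo-Anosov map and is minimal \cite{AY}. The Arnoux-Rauzy maps are given by $g=3$ and $\mathbf a$ in the Rauzy gasket. They are minimal when the $a_i$ are rationally independent \cite{AR,ACFH}.

\begin{cor}
The conclusion of Theorem~\ref{thm:C} holds for the Arnoux-Yoccoz map of every genus $g\geq3$. It also holds for $T_{\mathbf a}$ for all $\mathbf a$ in the Rauzy gasket outside a set of Hausdorff dimension at most one.
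\end{cor}

\begin{proof}
In the first case the translations are algebraic. For the second, given $\tau>0$, let $\mathcal{L}_\tau$ be the set of $\mathbf a$ in the two-dimensional simplex such that $|\langle\mathbf n,\mathbf a\rangle|<|\mathbf n|^{-\tau}$ for infinitely many $\mathbf n\in\Z^3$. Each inequality defines a strip of width $O(|\mathbf n|^{-\tau-1})$. Covering the strips by balls of this size gives $\dim\mathcal{L}_\tau\leq1+3/(\tau+1)$, so $\bigcap_\tau\mathcal{L}_\tau$ has dimension at most one. Outside this intersection the $a_i$ are rationally independent and $\Lambda$ is weakly Diophantine.
\end{proof}

\subsection{Self-similar examples}

For the cubic Arnoux-Yoccoz map we use the partition into nine intervals of \cite[Section 8]{CGM}, where the u.r.p.\ is proved. The characteristic polynomial of $M$ is, up to sign, $(t^3-1)(t^3+t^2+t-1)(t^3-t^2-t-1)$. Its only roots of modulus greater than one are $\alpha^{-1}$, $\beta$ and $\bar\beta$. Hence $E\oplus F=\lambda^\perp$, and Theorem~\ref{thm:B}(i) gives the following.

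\begin{cor}
For the cubic Arnoux-Yoccoz map, every vector of the eight-dimensional space $\lambda^\perp$, outside a set of Hausdorff dimension at most seven, is totally wandering.
\end{cor}

Finally, Theorem~\ref{thm:C} applies to many other self-similar maps, with no need to check the u.r.p.

\begin{cor}
Let $T$ be a minimal i.e.m.\ whose first return map to $[0,\alpha)$ is a rescaled copy of $T$. Assume that $\alpha$ and $\alpha^{-1}$ are not Galois-conjugate, as is the case when $\alpha$ has odd degree. Then the conclusion of Theorem~\ref{thm:C} holds for $T$.
\end{cor}

\begin{proof}
We have $M^t\lambda=\alpha^{-1}\lambda$ and $M\delta=\alpha\delta$. The Perron-Frobenius eigenvalue is simple, so $\lambda$, and then $\delta$, has entries in $\Q(\alpha)$. Thus $\Lambda$ is weakly Diophantine. The complexification of $W_T$ is spanned by the Galois conjugates of $\delta$. These are eigenvectors of $M$ for eigenvalues other than $\alpha^{-1}$, so they are orthogonal to $\lambda$. Hence the Sah-Arnoux-Fathi invariant vanishes.
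\end{proof}

\end{document}
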